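# Exact charge dynamical structure factor and spin-charge separation in one-dimensional repulsive fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bragg spectra of the one-dimensional repulsive Fermi gas are usually interpreted by inserting the Bethe ansatz charge velocity into the dynamical structure factor (DSF) of free fermions. We derive the long-wavelength charge DSF from the exact eigenstates instead. The result holds for the infinite spin-balanced gas at zero temperature and every repulsion. Up to a fraction $O(q\ln(1/q))$, all absorption at momentum $q$ lies in one rectangular line, centred at $v_cq$ and of width $q^2/m^*$. The line is carried by singlet states whose spin quantum numbers are those of the ground state. Single particle-hole states, which make up the free-fermion line, lose all their weight in the thermodynamic limit. We compute the weights of the many-pair states that replace them and sum these weights uniformly in the system size.

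&nbsp;

Tomonaga-Luttinger liquid (TLL) theory predicts that a long-wavelength density probe of unpolarized one-dimensional fermions excites only the charge mode, although the spin mode is gapless too. Bragg spectroscopy of ultracold atoms tests this prediction directly [1].

He, Jiang, Lin, Hulet, Pu and Guan [2] studied spin-charge separation in the Yang-Gaudin gas [3] with the thermodynamic Bethe ansatz (TBA). They obtained the charge DSF by putting the exact velocity $v_c$ and mass $m^*$ into the free-fermion formula. That step uses excitation energies only. It leaves open which states a density probe reaches, and with what weight.

A rectangular line is also predicted by effective field theory, for spinless [4] and spinful fermions [5]. The microscopic results for spinful fermions that we know of are more restricted. Rigorous renormalization gives TLL correlations for weakly coupled lattice models [6]. The form factor summation for nested Bethe ansatz models in Ref. [7] rests on hypotheses about the roots, the form factors and the neglected states. For the Yang-Gaudin gas, static correlations have been computed at large coupling and imbalance [8], and Drude weights have been obtained from generalized hydrodynamics [9].

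In this letter we prove the position, weight and shape of the charge line at arbitrary repulsion. We do not assume bosonization, the string hypothesis or completeness of the Bethe ansatz. The main published inputs are the scalar product formula of Hutsalyuk et al. [10] and the identification of the Heisenberg ground state [11].

*Yang-Gaudin model —* In units $\hbar=2m=1$,

$$
\mathcal H=-\sum_{i=1}^N\partial_{x_i}^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0. \tag{1}
$$

We take a ring of length $L=N/n$ with $M=N/2$ fermions of each spin. We choose $M$ odd, so that the ground state $\Omega$ is unique. With $\rho_k=\sum_ie^{ikx_i}$, the charge DSF and its $f$-sum rule are

$$
S(k,\omega)=\frac1L\sum_\Psi|\langle\Psi|\rho_k|\Omega\rangle|^2\,\delta(\omega-E_\Psi+E_\Omega),
\qquad \int\omega S\,d\omega=nk^2. \tag{2}
$$

Define the kernels

$$
a_j(x)=\frac1{2\pi}\frac{jc}{(jc/2)^2+x^2},\qquad s(x)=\frac1{2c\cosh(\pi x/c)},\qquad R=a_1*s .
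$$

Here $R>0$ and $\int R=1/2$. Its resolvent on the Fermi sea is the positive symmetric kernel

$$
W(k,k')=R(k-k')+\int_{-k_0}^{k_0}R(k-x)W(x,k')\,dx .
$$

The zero-field TBA equations give the root density $\xi=2\pi\rho_c$ and the dressed energy $\varepsilon$ as

$$
\xi(k)=1+\int_{-k_0}^{k_0}W(k,x)\,dx,\qquad
\varepsilon'(k)=2k+\int_{-k_0}^{k_0}W(k,x)\,2x\,dx. \tag{3}
$$

The dressed momentum is $P(k)=\int_0^k\xi$, and $P(k_0)=\pi n$ fixes $k_0$. As in Ref. [2], $v_c=d\varepsilon/dP$ and $1/m^*=d^2\varepsilon/dP^2$ at $k_0$. With $\xi_0=\xi(k_0)$,

$$
\xi_0^2v_c=2\pi n,\qquad \frac m{m^*}=\frac{1-v_cW(k_0,-k_0)}{\xi_0}\in(0,1). \tag{4}
$$

The first identity is the known consequence of Galilean invariance (see e.g. [9]). The second shows that the line below has nonzero width at every coupling.

*Spin-charge separation in the density response —* Let $\bar S(q,\omega)$ be the average of $S(k,\omega)$ over the allowed momenta in $[q,q+q^3]$. This resolution is much finer than the line width. Let $U(w)$ be the distribution function of the uniform law on $|w|\le1/(2m^*)$.

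**Theorem 1.** *For all $c,n>0$ there is a constant $C$ such that, for all sufficiently small $q>0$,*

$$
\limsup_{L\to\infty}\ \sup_w\left|\frac1{nq^2}\int_0^{v_cq+wq^2}\omega\,\bar S(q,\omega)\,d\omega-U(w)\right|\le Cq\ln\frac1q. \tag{5}
$$

The thermodynamic limit is taken first, at fixed $q$. In the sense of Eq. (5),

$$
S(q,\omega)\simeq\frac{\xi_0^2\,m^*}{2\pi q}\quad\text{for }|\omega-v_cq|<\frac{q^2}{2m^*},\qquad S\simeq0\ \text{ otherwise}. \tag{6}
$$

This proves the zero-temperature line shape adopted in Ref. [2] and fixes its absolute height. It also bounds everything outside the line. Spinon continua, string states and any eigenstates missed by the Bethe ansatz together take at most a fraction $O(q\ln(1/q))$ of the absorbed energy.

The density response $\chi(q,z)=\int2\omega\bar S\,d\omega/(\omega^2-z^2)$ therefore satisfies

$$
\chi(q,uq)\longrightarrow\frac{2n}{v_c^2-u^2},\qquad \operatorname{Im}u>0, \tag{7}
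$$

as $L\to\infty$ and then $q\to0$. Indeed, $1/(v^2-u^2)$ is a bounded continuous function of $v=\omega/q$. No pole remains at the spin velocity.

*Exact spectral weights and disruption of single pairs —* Consider Bethe states with the ground-state spin quantum numbers and the following charge excitations.

- **One hard pair.** Its particle lies at momentum $q_p$ above the right Fermi point and its hole at $q_h$ below it. We require $q_p,q_h\ge q^2$ and $q\le q_p+q_h\le2q$.
- **Soft pairs at each Fermi point.** Their particles lie $r_i+\frac12$ steps outside the sea and their holes $l_i+\frac12$ steps inside. We regard $(r_i|l_i)$ as the Frobenius coordinates of a partition, $\mu_+$ on the right and $\mu_-$ on the left.

Put $\delta=e^{-1/q}$. Call a partition *soft* if it has at most $\ln L$ pairs and

$$
\sum_i\Big(\sqrt{(r_i+1)/L}+\sqrt{(l_i+1)/L}\Big)\le\sqrt\delta. \tag{8}
$$

Assign the rapidity $P^{-1}(2\pi I/L)$ to a particle $p$ or hole $h$ with quantum number $I$. Define

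$$
F_\pm=\pm\sum_{\rm pairs}\int_h^pW(\pm k_0,x)\,dx,\qquad
w_\mu(F)=\prod_{(i,j)\in\mu}\left(\frac{F+j-i}{\mathrm{hook}(i,j)}\right)^2. \tag{9}
$$

**Theorem 2.** *Let $q$ be small and $L\ge L_0(q)$. Every such state $\Psi$ with soft $\mu_\pm$ exists. If $k$ is its momentum, then*

$$
|\langle\Psi|\rho_k|\Omega\rangle|^2=\xi_0^2\prod_\pm N^{-F_\pm^2}\,w_{\mu_\pm}(F_\pm)\,\Big[1+O\big(q\ln\tfrac1q\big)\Big], \tag{10}
$$

*uniformly in $L$ and in the state.*

The phase shifts $|F_\pm|$ are of exact order $q$. Hence the single-pair states, $\mu_\pm=\emptyset$, carry a fraction of order $N^{-F_+^2-F_-^2}$ of the line, which vanishes in the infinite gas. The free-fermion shape is recovered only after summing over soft pairs.

The gapless spin sea contributes no power of $N$ to Eq. (10). Moreover, $\Psi$ and $\Omega$ are singlets, so their spin-density matrix element is zero. The states that exhaust the charge response are thus invisible to a spin probe.

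*Summary —* We have derived the long-wavelength charge DSF of the infinite balanced Yang-Gaudin gas at every repulsion, with an error bound. The result is for zero temperature and fixed $c>0$, and it does not resolve the weak edge singularities predicted in Refs. [4,5]. We have not derived the spin DSF, for which the TLL formula used in Ref. [2] remains an effective description.

---

# Supplementary material

Constants depend only on $c$ and $n$. We write $\tilde O(1/L)$ for a quantity bounded by a power of $\ln L$ divided by $L$. Such terms are negligible because $L\to\infty$ at fixed $q$.

## I. Bethe ansatz equations and the spin sea

With $\vartheta_j(x)=\int_0^xa_j$, define the counting functions

$$
Z_c(k)=\frac{Lk}{2\pi}+\sum_\alpha\vartheta_1(k-\lambda_\alpha),\qquad
Z_s(\lambda)=\sum_j\vartheta_1(\lambda-k_j)-\sum_\beta\vartheta_2(\lambda-\lambda_\beta).
$$

The Bethe equations are $Z_c(k_j)=I_j$ and $Z_s(\lambda_\alpha)=J_\alpha$. We always take $J_\alpha=\alpha-\frac{M+1}2$. Write $D_j=Z_c'(k_j)$ and $D_\alpha=Z_s'(\lambda_\alpha)$.

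Set

$$
\sigma(\lambda)=\sum_js(\lambda-k_j),\qquad T(\lambda)=\int_\lambda^\infty\sigma,\qquad
y(\lambda)=Z_s(\lambda)-\#\{\lambda_\alpha<\lambda\}+\tfrac M2 .
$$

Then $y(\lambda_\alpha\mp0)=\pm\frac12$ and $y(\pm\infty)=0$. The convolution identities $(1+a_2)^{-1}=1-R$ and $(1-R)*a_1=s$ give

$$
Z_s=\frac N4-T+R*y,\qquad Z_c(k)=\frac{Lk}{2\pi}+\sum_j\int_0^{k-k_j}\!R\;-\;s*y. \tag{S1}
$$

The spin roots extend to $|\lambda|\sim\ln L$, and we need control up to the last one.

**Lemma 1.** *Let the $k_j$ be any real numbers in a fixed interval. Let $\lambda_1<\dots<\lambda_M$ solve the spin equations. For large $N$, $|y|\le2$ and $Z_s'\ge\sigma/10$ on $[\lambda_1,\lambda_M]$. Also $c\sigma\asymp1$ at $\lambda_1$ and $\lambda_M$.*

*Proof.* Rescale to $c=1$, and note that $\sigma\asymp Ne^{-\pi|\lambda|}$.

By (S1), $Z_s'=\sigma+R*(Z_s'-\sum_\alpha\delta_{\lambda_\alpha})$. The positive part of $Z_s'$ has mass at least one between consecutive roots. The kernel $R$ is at most $\frac12$ and has total variation at most $1$. Hence

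$$
Z_s'\ge\sigma-\tfrac32-\tfrac12\sup(Z_s')_- .
$$

This implies $\sup(Z_s')_-\le3$ and $Z_s'\ge\sigma-3$. All zeros of $Z_s'$ therefore satisfy $|\lambda|\ge\pi^{-1}\ln N-C$.

The middle root is bounded, since its equation gives $|\sum_j\vartheta_1(\lambda-k_j)|\le N/8$. Let $Y_\pm$ be the supremum of $\pm y$ to its right, and let $Y=\sup_{\mathbb R}|y|$. Far to the right, up to errors $o(1)Y$,

$$
-\tfrac12Y_-\le R*y\le\tfrac12Y_+,\qquad |R'*y|\le R_0(Y_++Y_-),\qquad 2T\le\sigma\le\pi T .
$$

Here $R_0=R(0)=\pi^{-1}\ln2<0.221$.

If $Y_\pm>\frac12$, the supremum is attained at a zero $\lambda_*$ of $Z_s'$. For $Y_+$, compare $Z_s(\lambda_*)$ with its value at the next root, or at infinity, using (S1). This gives $Y_+\le\frac12+\frac12(Y_++Y_-)$.

For $Y_-$, use $y\ge-T+R*y$ and $2T(\lambda_*)\le\sigma(\lambda_*)\le R_0(Y_++Y_-)$. Up to $o(1)Y$ we obtain

$$
Y_+\le1+Y_-,\qquad Y_-\le\max\{\tfrac12,\ R_0(Y_++Y_-)\}.
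$$

The mirror inequalities hold on the left, so $Y$ is bounded. Since $R_0/(1-2R_0)<\frac12$, it follows that $Y_-=\frac12$ and $Y_+\le\frac32+o(1)$.

Now $T(\lambda_M)=\frac12+R*y(\lambda_M)$ is bounded, so $\lambda_M$ lies far to the right and $T(\lambda_M)\ge\frac14-o(1)$. Thus $\sigma\ge\frac12-o(1)$ on $[\lambda_1,\lambda_M]$. Where $\sigma\le6$ we get $Z_s'\ge\sigma-2R_0-o(1)\ge\sigma/10$. Elsewhere $Z_s'\ge\sigma-3$ suffices. ∎

We use three consequences.

**(a)** By (S1) and Cauchy's estimate, $Z_s'(\lambda+z)=Z_s'(\lambda)(1+O(z))$ for $\lambda\in[\lambda_1,\lambda_M]$ and small complex $z$. The same holds for $Z_c'\asymp L$. Also, $D_\alpha$ is comparable to the rank of $\lambda_\alpha$ counted from the nearer end.

**(b)** The sum of $1/D_\alpha$ over the roots in any interval of length $c$ is bounded. We work in the Hilbert space with norm $\|w\|^2=\sum_\alpha|w_\alpha|^2/D_\alpha$, and kernels act with the weight $1/D_\beta$. The functions $1/(\lambda-z)$ with $|\operatorname{Im}z|\ge c/4$ then have bounded norm.

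**(c)** If $|\phi|+|\phi'|\le Ce^{-\pi|\lambda|/c}$, then

$$
\int\phi\,y=\tilde O(1/L),\qquad \sum_\alpha\frac{\phi(\lambda_\alpha)}{D_\alpha}=\int\phi+\tilde O(1/L). \tag{S2}
$$

To see this, use $Z_s$ as integration variable on $[\lambda_1,\lambda_M]$. There $y$ is a sawtooth of mean zero, and $\phi/Z_s'$ has total variation $\tilde O(1/L)$. The tails contribute $O(1/L)$.

## II. Ground state and charge excitations

### Existence

Let $G$ be the Jacobian of the Bethe equations. Eliminating its diagonal charge block gives

$$
\det G=\prod_jD_j\prod_\alpha D_\alpha\,\det\mathcal A_0,\qquad
\mathcal A_0=1+a_2-\sum_j\frac{a_1(\cdot-k_j)\otimes a_1(\cdot-k_j)}{D_j}. \tag{S3}
$$

For real $w$, put $A(k)=\sum_\alpha a_1(k-\lambda_\alpha)w_\alpha/D_\alpha$. By (b), $|A|+|A'|\le C\|w\|$. Since $a_2=a_1*a_1$,

$$
\langle w,\mathcal A_0w\rangle=\|w\|^2+\int A^2-\sum_j\frac{A(k_j)^2}{D_j}\ge(1-C/L)\|w\|^2. \tag{S4}
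$$

The inequality holds whenever the $I_j$ are at least one apart. The cells $|Z_c-I_j|<\frac12$ are then disjoint, and the Riemann-sum error on them is at most the variation of $A^2/Z_c'$.

So $G$ is invertible. The charge roots obey $|k_j|\le2\pi(|I_j|+M/2)/L$, and Lemma 1 bounds the spin roots. Roots with different quantum numbers cannot meet. A solution can therefore be continued along any path of such $I_j=O(L)$. In the variables $k$ and $\lambda/c$, it can also be continued in $1/c$, because these bounds are uniform as $c$ increases.

### Ground state

At $1/c=0$ the spin equations are those of the antiferromagnetic Heisenberg chain. Its ground state is the Bethe vector of a real, increasing, symmetric solution with our $J_\alpha$ [11]. Continue this solution to finite $c$ with $I_j=j-\frac{N+1}2$.

Multiply wave functions by the sign of the ordering within each species. For odd $M$, the Perron-Frobenius theorem gives a unique, positive ground state at finite $c$. Its overlap with our Bethe state has modulus $0$ or $1$ and is continuous in $c$.

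As $c\to\infty$, the Bethe state tends to a Slater determinant times the Heisenberg ground state. This limit is positive almost everywhere by Marshall's sign rule. The ground states have bounded kinetic energy, so a subsequence converges to a nonnegative unit vector. The limiting overlap is nonzero, and our Bethe state is $\Omega$.

For this state, (S1), (S2) and a Riemann sum give

$$
2\pi Z_c'/L=\xi+O(1/L).
$$

### Shift functions

Tildes denote the roots and counting functions of a state $\Psi$ in Theorem 2. Put $f_a=Z_a-\tilde Z_a$ for $a=c,s$. Define the shifted sea by $\tilde Z_c(\kappa_j)=I_j$, with the ground-state $I_j$. The roots $\tilde k$ are the $\kappa_j$ with the holes replaced by the particles. By (S1) and (S2),

$$
f_c(z)=\sum_j\int_{k_j}^{\kappa_j}R(z-x)\,dx+\sum_{\rm pairs}\int_h^pR(z-x)\,dx+\tilde O(1/L).
$$

The numbers of $k_j$ and of $\kappa_j$ below $x$ differ by at most $|f_c(x)|+1$. Since $\int R=\frac12$, $f_c$ is bounded. Hence $\kappa_j-k_j=f_c(k_j)D_j^{-1}(1+O(1/L))$, and the first sum is a Riemann sum. Solving the resulting integral equation gives

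$$
f_c(z)=\sum_{\rm pairs}\int_h^pW(z,x)\,dx+\tilde O(1/L),\qquad
E_\Psi-E_\Omega=\sum_{\rm pairs}\int_h^p\varepsilon'+\tilde O(1/L). \tag{S5}
$$

In particular $\pm f_c(\pm k_0)=F_\pm+\tilde O(1/L)$ and $\sum_j|\tilde k_j-k_j|=O(q)$.

To estimate $f_s$, move the $k_j$ linearly to the $\tilde k_j$ while solving the spin equations. Their Jacobian is positive and the set of bounded $k$ is convex, so the path ends at $\tilde\lambda$. The rate $g=-\dot Z_s$ satisfies

$$
g(\lambda)+\sum_\alpha a_2(\lambda-\lambda_\alpha)\frac{g(\lambda_\alpha)}{D_\alpha}=\sum_j\dot k_j\,a_1(\lambda-k_j).
$$

By (S2), $\sum_j\dot k_js(\lambda-k_j)$ solves this up to $\tilde O(1/L)$. Since $1+a_2\ge1$, it differs from $g$ by $\tilde O(1/L)$. Integrating along the path gives, in a strip about the real axis,

$$
|f_s(\lambda)|\le Ce(\lambda),\qquad e(\lambda)=qe^{-\pi|\lambda|/c}+\tilde O(1/L). \tag{S6}
$$

Consequently $d_\alpha=\tilde\lambda_\alpha-\lambda_\alpha=O(\gamma_\alpha)$, where $\gamma_\alpha=e(\lambda_\alpha)/D_\alpha$ and $\sum_\alpha\gamma_\alpha=O(q)$.

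## III. Form factors

The splitting of an overlap into Cauchy factors and a smooth determinant follows the treatment of one-component models in Refs. [12,13]. Here it must be made uniform over the unbounded spin sea.

### Determinant representation

The boosted state $\Psi_t=e^{2\pi it\sum_ix_i/L}\Psi$, with $0\le x_i<L$, is a Bethe state with boundary twist $e^{2\pi it}$. All its roots are shifted by $2\pi t/L$. The Fourier series of $x/L$ gives

$$
|\langle\Psi|\rho_k|\Omega\rangle|=\frac{Lk}{2\pi}\,\big|\partial_t\langle\Omega|\Psi_t\rangle\big|_{t=0}. \tag{S7}
$$

Tildes and $\kappa_j$ now include this shift. It adds $t\xi+O(1/L)$ to $f_c$ and preserves (S6) for complex $|t|\le q$. Define

$$
X_c(z)=\prod_j\frac{z-\tilde k_j}{z-k_j},\qquad X_s(z)=\prod_\alpha\frac{z-\tilde\lambda_\alpha}{z-\lambda_\alpha},\qquad E_\beta=e^{-2\pi if_s(\lambda_\beta)} .
$$

Each superscript $\pm$ shifts an argument by $\pm ic/2$.

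Reference [10], Secs. 3.2, 3.3 and 4, gives the scalar product of a twisted and an untwisted on-shell $\mathfrak{gl}(2|1)$ Bethe vector, the norms, and the orthogonality of distinct untwisted on-shell vectors. The Yang-Gaudin gas is the case $r_1=1$, $r_3(v)=e^{ivL}$ [8]. Replace their constant $c$ by $ic$, and put $u=\lambda+ic/2$, $v=k$ and twist $(1,1,e^{-2\pi it})$. For normalized states and real $t$, their result reads

$$
|\langle\Omega|\Psi_t\rangle|=\prod_{\alpha,\beta}\left|\frac{\lambda_\alpha-\lambda_\beta+ic}{\tilde\lambda_\alpha-\tilde\lambda_\beta+ic}\right|^{1/2}\prod_{i<j}\left|\frac{k_i-k_j}{\tilde k_i-\tilde k_j}\right|\frac{|\det(\mathcal M/2\pi)|}{\sqrt{\det G\,\det\tilde G}}, \tag{S8}
$$

where

$$
\begin{aligned}
\mathcal M_{\alpha\beta}&=\frac{X_c^+X_s^{--}}{X_c^-}(\lambda_\beta)\left[\frac{1-E_\beta}{\tilde\lambda_\alpha-\lambda_\beta}-\frac1{\tilde\lambda_\alpha-\lambda_\beta+ic}+\frac{E_\beta}{\tilde\lambda_\alpha-\lambda_\beta-ic}\right],\\
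\mathcal M_{\alpha l}&=X_s^+(\tilde k_l)\left[\frac1{\tilde\lambda_\alpha-\tilde k_l-ic/2}-\frac1{\tilde\lambda_\alpha-\tilde k_l+ic/2}\right],\\
\mathcal M_{j\beta}&=X_c^+(\lambda_\beta)\left[\frac1{\lambda_\beta-\tilde k_j+ic/2}-\frac{e^{2\pi it}}{\lambda_\beta-\tilde k_j-ic/2}\right],\\
\mathcal M_{jl}&=\delta_{jl}\,X_c'(\tilde k_j)\big[1-e^{2\pi if_c(\tilde k_j)}\big].
\end{aligned}
$$

Coinciding roots of the two states are treated by continuity in $t$.

Let $\tau=p-h\asymp q$ for the hard pair. By (S5),

$$
f_c(z)=\tau W(z,k_0)+t\xi(z)+O(q^2).
$$

Since $W>0$ on the sea, there are a fixed contour around $[-k_0,k_0]$ and a constant $b_0>0$ such that $|f_c|\asymp q$ on and inside the contour for all complex $|t|\le b_0q$.

Factor the Cauchy matrix $1/(\tilde\lambda_\alpha-\lambda_\beta)$ out of the spin rows, using

$$
\frac1{\tilde\lambda_\alpha-z}=\sum_\beta\frac1{\tilde\lambda_\alpha-\lambda_\beta}\,\frac{\operatorname{Res}_{\lambda_\beta}X_s}{(z-\lambda_\beta)X_s(z)} .
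$$

Then eliminate the diagonal charge block and write the resulting sum over $\tilde k_j$ as a contour integral. Finally, move the residues of $X_s$ from rows to columns by a similarity transformation. Equation (S8) becomes

$$
|\langle\Omega|\Psi_t\rangle|=B\,\mathcal C_c\,\mathcal C_s\,\frac{|\det\mathcal A(t)|}{\sqrt{\det\mathcal A_0\det\tilde{\mathcal A}_0}}. \tag{S9}
$$

The scalar factors are

$$
B=\prod_{\alpha,\beta}\frac{|\lambda_\beta-\tilde\lambda_\alpha+ic|}{|\lambda_\beta-\lambda_\alpha+ic|^{1/2}|\tilde\lambda_\beta-\tilde\lambda_\alpha+ic|^{1/2}},\qquad
\mathcal C_a=\left|\det\frac1{\tilde x_i-x_j}\right|\prod_j\frac{|\sin\pi f_a|}{\pi\sqrt{Z_a'(x_j)\tilde Z_a'(\tilde x_j)}} .
$$

Here $x_j$ runs over roots of type $a$. The function $f_c$ is evaluated at $\tilde k_j$, and $f_s$ at $\lambda_\beta$. The kernel of $\mathcal A(t)-1$ is

$$
V_\beta\left[\hat a_{\alpha\beta}+\oint\varphi_z(\lambda_\alpha)\psi_z(\lambda_\beta)\,\frac{X_c(z)^{-1}-1}{1-e^{2\pi if_c(z)}}\,dz\right],
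$$

with

$$
\begin{aligned}
\hat a_{\alpha\beta}&=\frac i{2\pi}\left[\frac{E_\beta/X_s^{++}(\lambda_\beta)}{\lambda_\beta-\lambda_\alpha+ic}-\frac{1/X_s^{--}(\lambda_\beta)}{\lambda_\beta-\lambda_\alpha-ic}\right],\\
\varphi_z(\lambda)&=\frac i{2\pi}\left[\frac1{z-\lambda+ic/2}-\frac{X_s^+(z)/X_s^-(z)}{z-\lambda-ic/2}\right],\\
\psi_z(\lambda)&=\frac i{2\pi}\frac{X_c^-(\lambda)}{X_s^{--}(\lambda)}\left[\frac1{\lambda-z+ic/2}-\frac{e^{2\pi it}}{\lambda-z-ic/2}\right],\\
V_\beta&=\frac{2\pi iD_\beta d_\beta}{1-E_\beta}\prod_{\alpha\ne\beta}\Big(1-\frac{d_\alpha}{\lambda_\beta-\lambda_\alpha}\Big).
\end{aligned}
$$

The subtracted $1$ in the contour integral contributes nothing, because its integrand is holomorphic inside the contour.

### The smooth determinant

We first show that

$$
\ln\frac{V_\beta}{X_s(\lambda_\beta\pm ic)}=O\Big(\frac q{1+\lambda_\beta^2}\Big)+\tilde O(1/L). \tag{S10}
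$$

The prefactor in $V_\beta$ is $1+O(e(\lambda_\beta))$. For roots within a small fixed distance of $\lambda_\beta$, (a) and (S6) give

$$
\frac{d_\alpha}{\lambda_\beta-\lambda_\alpha}=\frac{f_s(\lambda_\beta)}{\beta-\alpha}+O(\gamma_\alpha).
$$

The numbers of such roots on the two sides are comparable, or both bounded. So $\sum1/(\beta-\alpha)=O(1)$, and these roots contribute $O(e(\lambda_\beta))$ to each logarithm. Every other root contributes $O\big(\gamma_\alpha/[1+(\lambda_\alpha-\lambda_\beta)^2]\big)$ to their difference. Summing proves (S10). In particular $V_\beta=1+O(q)$.

Thus $V_\beta\hat a_{\alpha\beta}-a_2(\lambda_\alpha-\lambda_\beta)$ is a sum of two kernels $u_\beta/(\lambda_\beta-\lambda_\alpha\pm ic)$, with $u_\beta$ bounded as in (S10). Restrict $\lambda_\beta$ to an interval of length $c$ and apply Cauchy's formula on the concentric circle of radius $3c/4$. This writes the restricted kernel as an integral of rank-one kernels, of trace norm $O(\max|u_\beta|)$ by (b). Summing over the $O(\ln L)$ intervals gives trace norm $O(q)$.

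On the contour, $\varphi_z$ and $\psi_z$ equal $a_1(\cdot-z)$ up to norm $O(q)$, and

$$
\frac{X_c^{-1}-1}{1-e^{2\pi if_c}}=-\frac1{2\pi if_c(z)}\left[\sum_j\frac{\kappa_j-k_j}{z-k_j}+\frac\tau{z-k_0}\right]+O(q).
$$

Take residues, and use $(\kappa_j-k_j)/f_c(k_j)=D_j^{-1}(1+O(1/L))$. With $a=a_1(\cdot-k_0)$ we obtain, in trace norm,

$$
\mathcal A(t)=\mathcal A_0-\frac{\tau}{F_++t\xi_0}\,a\otimes a+O(q).
$$

Since $\|\mathcal A_0^{-1}\|\le2$ by (S4),

$$
\frac{\det\mathcal A(t)}{\det\mathcal A_0}=1-\frac{\tau\langle a,\mathcal A_0^{-1}a\rangle}{F_++t\xi_0}+O(q),
$$

with an error holomorphic in $|t|\le b_0q$.

At $t=0$ the overlap vanishes, because $\Psi$ has nonzero momentum. The other factors in (S9) do not vanish. Hence $\tau\langle a,\mathcal A_0^{-1}a\rangle=F_+(1+O(q))$, and Cauchy's estimate gives

$$
\frac{\partial_t\det\mathcal A(0)}{\det\mathcal A_0}=\frac{\xi_0}{F_+}\,(1+O(q)). \tag{S11}
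$$

From now on $t=0$. The two spin seas differ by $\tilde O(1/L)$ in position and relative weight. The two charge sums in (S3) differ by $\tilde O(1/L)$ on analytic functions. The same trace-norm bounds give $\det\tilde{\mathcal A}_0/\det\mathcal A_0=1+\tilde O(1/L)$.

Finally, $\ln B$ is a sum of mixed second differences of $\ln[(\lambda-\lambda')^2+c^2]$. Hence $\ln B=O\big((\sum_\alpha|d_\alpha|)^2\big)=O(q^2)$.

### Cauchy factors of the filled seas

Consider either filled sea, with roots $x_j$ and $\tilde x_j$ having the same consecutive quantum numbers $I_j$. For the charge sea take $\tilde x_j=\kappa_j$ and $\gamma_j=q/L$. With $Z[\cdot,\cdot]$ denoting a divided difference, we have exactly

$$
X_0(z):=\prod_j\frac{z-\tilde x_j}{z-x_j}=e^{b(z)}\prod_j\frac{\tilde Z(z)-I_j}{\tilde Z(z)+f(z)-I_j},\qquad
e^{b(z)}=\prod_j\frac{Z[z,x_j]}{\tilde Z[z,\tilde x_j]}. \tag{S12}
$$

By (a), (S5) and (S6), the $j$th factor of $e^b$ is $1+O(q/L)+\tilde O(1/L)/D_j$. So $b$ is holomorphic and $O(q)$ in a fixed neighbourhood of the sea.

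The squared Cauchy determinant equals $\prod_j|X_0'(\tilde x_j)/\operatorname{Res}_{x_j}X_0|$. Insert (S12), with $f_j=f(x_j)$ and $f(\tilde x_j)=f_j(1+O(\gamma_j))$. The factor $\mathcal C^0$ of the filled sea is then given by

$$
(\mathcal C^0)^2=e^{O(q)}\prod_j\frac{\sin^2\pi f_j}{\pi^2f_j^2}\prod_{i\ne j}\Big(1-\frac{f_j^2}{(j-i)^2}\Big)^{-1}
=e^{O(q)}\prod_j\prod_{I\ \rm vacant}\Big(1-\frac{f_j^2}{(I_j-I)^2}\Big).
$$

The last step is Euler's product for the sine. Replacing $f(\tilde x_j)$ by $f_j$ changes the logarithm by $O\big(\sum_j\gamma_j[1+\ln(N/j_*)]\big)=O(q)$, where $j_*$ is the rank from the nearer end.

The sum of $(I_j-I)^{-2}$ over vacancies on one side is $1/j+O(1/j^2)$, with $j$ counted from that side. For the spin sea, (a) and (S6) give $|f_j|\le Cqj_*/L+\tilde O(1/L)$. For the charge sea, $f_j$ differs from its edge value by $O(qj/L)$. Therefore

$$
\mathcal C_s=1+O(q),\qquad (\mathcal C_c^0)^2=N^{-F_+^2-F_-^2}\,(1+O(q)). \tag{S13}
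$$

### Particles and holes

Replacing holes by particles in the Cauchy determinant gives

$$
\frac{\mathcal C_c}{\mathcal C_c^0}=\left|\det\frac1{p_i-h_j}\right|\prod_p\frac{|X_0(p)\sin\pi f_c(p)|}{\tilde Z_c'(p)^{1/2}}\prod_h\frac{\tilde Z_c'(h)^{1/2}}{|X_0'(h)\sin\pi f_c(h)|}.
$$

The last product in the formula for $X_0$ is a ratio of Gamma functions. Absorb a factor $\tilde Z_c'^{-1/2}$ for each particle and hole into the determinant. Up to relative errors $O(1/L)$, a particle and a hole near the right Fermi point then contribute

$$
e^{b(p)}\,\frac{|\sin\pi f|}\pi\,\frac{\Gamma(r+1+f)}{r!\,(N+r)^f}
\qquad\text{and}\qquad
e^{-b(h)}\,\frac{\Gamma(l+1-f)\,(N-l)^f}{l!}. \tag{S14}
$$

Here $f$ is $f_c(p)$ or $f_c(h)$, respectively. Reflection gives the left Fermi point, with $f\to-f$.

The determinant factorizes into the hard pair and the two soft groups, up to $1+O(\delta/q^3)$. This is because the cross ratios between groups are $1+O(|p-h||p'-h'|/\mathrm{dist}^2)$. Within a group, change variable from rapidity to quantum number. The determinant becomes $\det[1/(r_i+l_j+1)]$, up to $\exp O(\sum|p-h|)$.

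For a soft particle, $|f_c(p)-F_+|\le Cq(r+1)/L+\tilde O(1/L)$. The logarithmic $f$-derivative of (S14) is $O\big(q^{-1}+\ln[L/(r+1)]\big)$. The same bounds hold for holes. By (8), we may replace $f$ by $F_\pm$, drop $b$, and replace $N+r$ and $N-l$ by $N$, at total relative cost $O(\sqrt\delta)$.

Giambelli's formula identifies what remains:

$$
w_\mu(F)=\left[\det\frac1{r_i+l_j+1}\prod_i\frac{\sin\pi F}\pi\frac{\Gamma(r_i+1+F)\,\Gamma(l_i+1-F)}{r_i!\,l_i!}\right]^2. \tag{S15}
$$

For the hard pair, $r/N$ and $l/N$ lie between $q^2/C$ and $Cq$. It therefore contributes

$$
\frac{2\pi F_+}{Lk}\,\big[1+O(q\ln(1/q))\big].
$$

Combining this with (S7), (S9), (S11) and (S13) proves Theorem 2. ∎

## IV. Summation in the thermodynamic limit

### Fixed phase shifts

Put $\zeta=e^{-1/(L\delta)}$. By Cauchy's identity for Schur functions,

$$
\mathbb P_F(\mu)=(1-\zeta)^{F^2}\zeta^{|\mu|}w_\mu(F)
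$$

is a probability distribution on partitions. It is a $z$-measure [14], and the same identity underlies the form factor sums of Refs. [13,15]. For $F=O(q)$,

$$
N^{-F^2}w_\mu(F)\ge(\delta/n)^{F^2}\,\mathbb P_F(\mu)\ge(1-Cq)\,\mathbb P_F(\mu). \tag{S16}
$$

By (S15), $\zeta^{|\mu|}w_\mu$ is a squared minor of the matrix $Q_{rl}=\big[\zeta^{r+l+1}w_{(r|l)}\big]^{1/2}$. The Cauchy-Binet formula gives the probability that $r$ is a particle coordinate as

$$
\big[QQ^T(1+QQ^T)^{-1}\big]_{rr}\le\sum_lQ_{rl}^2\le\frac{CF^2\zeta^r}{r+1}.
$$

The same bound holds for holes. So the expected number of pairs is at most $CF^2\ln L$, and the expected left side of (8) is at most $CF^2\sqrt\delta$. Markov's inequality yields

$$
\mathbb P_F(\mu\text{ is soft})\ge1-Cq^2. \tag{S17}
$$

### State-dependent phase shifts

We cannot apply (S17) directly. The $F_\pm$ depend on $\mu_\pm$, and the factor $N^{-F^2}$ amplifies any such dependence as $N\to\infty$. We compensate for it by moving the hard pair.

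Write $z=(q_p,q_h)$, $\mu=(\mu_+,\mu_-)$ and $F=(F_+,F_-)$. By (9),

$$
F=\Phi(z)+\phi(\mu),\qquad|\phi(\mu)|\le C\delta .
$$

Up to a factor bounded above and below, the Jacobian of $\Phi$ is $\varrho(p)-\varrho(h)$, where

$$
\varrho(x)=\frac{W(k_0,x)}{W(-k_0,x)} .
$$

The analytic function $\varrho$ is not constant. Otherwise the resolvent equation would make $R(x-k_0)$ proportional to $R(x+k_0)$.

Some derivative of $\varrho$, of order $j\ge1$, is therefore nonzero at $k_0$. The usual sublevel estimate shows that the set where $|\varrho(p)-\varrho(h)|<q^{6j}$ has area $O(q^7)$ in the $z$-plane. Remove this set.

For each remaining $z'$ and each soft $\mu$, the inverse function theorem gives a point $z$ with

$$
\Phi(z)+\phi(\mu)=\Phi(z').
$$

Since $\delta$ is smaller than every power of $q$, the map $z'\mapsto z$ is injective. It moves points by less than $\sqrt\delta$ and has Jacobian $1+O(\sqrt\delta)$.

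For soft $\mu$, $|\partial_F\ln\mathbb P_F(\mu)|\le Cq^{-1}\ln^2L$. The sum over hard pairs, whose mesh is $2\pi/L$, may thus be replaced by an integral. Change variables from $z$ to $z'$ separately for each $\mu$. Then sum over $\mu$ at fixed $F=\Phi(z')$, using (S16) and (S17).

For a region $\mathcal D$ of hard pairs with bounded perimeter, Theorem 2 now gives

$$
\sum_{z\in\mathcal D}\ \sum_{\mu\ \rm soft}|\langle\Psi|\rho_k|\Omega\rangle|^2\ \ge\ \xi_0^2\Big(\frac L{2\pi}\Big)^2\Big(1-Cq\ln\frac1q\Big)\big(|\mathcal D|-Cq^7\big). \tag{S18}
$$

### Line shape

Take the strip $q_p,q_h\ge q^2$, $q\le q_p+q_h\le q+q^3$. Its area is $q^4(1+O(q))$. Soft pairs change the momentum by $O(\delta)$, so removing a margin of negligible area keeps every total momentum in $[q,q+q^3]$. By (S5),

$$
E_\Psi-E_\Omega=v_cq+\frac{q\,(q_p-q_h)}{2m^*}+O(q^3).
$$

Hence a part of the strip of relative area at least $U(w)-Cq$ has all its energies below $v_cq+wq^2$.

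The states are orthogonal, so their weights bound the DSF from below. Multiply (S18) by $v_cq(1+O(q))/L$, divide by the number $Lq^3/2\pi$ of momenta, and use $\xi_0^2v_c=2\pi n$. This gives

$$
\frac1{nq^2}\int_0^{v_cq+wq^2}\omega\bar S\,d\omega\ \ge\ U(w)-Cq\ln\frac1q .
$$

The same argument bounds the integral over higher frequencies from below by $1-U(w)-Cq\ln(1/q)$. By the $f$-sum rule, the two normalized integrals add up to $1+O(q^2)$. Each lower bound thus supplies the matching upper bound for the other, which proves Theorem 1. ∎

## V. Charge velocity and effective mass

Differentiating the integral equations for $\xi$ and $\varepsilon'$ and integrating by parts gives

$$
\xi'(k)=-\xi_0\big[W(k,k_0)-W(k,-k_0)\big],\qquad
\varepsilon''(k)=2\xi(k)-\varepsilon'(k_0)\big[W(k,k_0)+W(k,-k_0)\big].
$$

Multiply the first equation by $2k$ and integrate over the sea. By (3),

$$
4k_0\xi_0-4\pi n=-2\xi_0\big[\varepsilon'(k_0)-2k_0\big],
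$$

which is $\xi_0^2v_c=2\pi n$. Inserting both derivatives into $1/m^*=(\varepsilon''\xi-\varepsilon'\xi')/\xi^3$ at $k_0$ gives the second identity in (4).

Positivity of $W$ implies $\xi_0>1$ and $v_c\le2k_0$. The Neumann series gives $W(k,k')\le\sum_{j\ge1}R^{*j}(k-k')=a_2(k-k')$. Therefore

$$
0<v_cW(k_0,-k_0)\le2k_0\,a_2(2k_0)\le\frac1{2\pi},
$$

so $0<m/m^*<1$. At strong coupling $W\simeq\ln2/(\pi c)$, and Eq. (4) reduces to $m^*\simeq m(1+4n\ln2/c)$, in agreement with Ref. [2].
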